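\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{\textbf{A maximum principle proof of the H\"older gradient estimate
for the parabolic homogeneous $p$-Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin and Silvestre that viscosity
solutions of
\[
u_t=|\nabla u|^{2-p}\Div(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty,
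\]
have H\"older continuous spatial gradients. The proof compares differences of
the solution with explicit barriers. It uses no Harnack inequality, no small
perturbation theorem and no regularization of the equation.
\end{abstract}

\section{Introduction}

Let $1<p<\infty$. Dividing the $p$-Laplacian
$\Div(|\nabla u|^{p-2}\nabla u)$ by $|\nabla u|^{p-2}$ produces an operator
that is homogeneous of degree one. The associated evolution is
\begin{equation}\label{eq:main}
u_t=\tr\big(A(\nabla u)\nabla^2u\big),\qquad
A(P)=I+(p-2)\frac{P\otimes P}{|P|^2}.
\end{equation}
Manfredi, Parviainen and Rossi \cite{MPR} obtained it from a time dependent
version of the tug-of-war game with noise of Peres and Sheffield \cite{PS}.
The equation is uniformly parabolic, but for $p\ne2$ its coefficients are
singular where $\nabla u=0$.

Spatial Lipschitz bounds for \eqref{eq:main} go back to Does \cite{Does} and
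Banerjee--Garofalo \cite{BG}. The H\"older continuity of the gradient is due to
Jin and Silvestre \cite{JS}. Their result was extended to singular and
degenerate equations by Imbert--Jin--Silvestre \cite{IJS}, to equations with a
source by Attouchi--Parviainen \cite{AP}, and to anisotropic equations by
Garofalo \cite{G}. For $p$ near $2$, perturbative arguments were given by
Andrade--Santos \cite{AS} and Lee--Yun \cite{LY}. Our purpose is to give a
simpler proof of the original theorem, for all $p$ and all dimensions.

\begin{thm}[Jin--Silvestre]\label{thm:main}
Let $1<p<\infty$. There are $\alpha\in(0,1)$ and $C>0$, depending only on $n$
and $p$, such that every bounded viscosity solution $u$ of \eqref{eq:main} in
$Q_1$ is differentiable in $x$ throughout $Q_{1/2}$ and satisfies
\[
\|\nabla u\|_{C^\alpha(Q_{1/2})}
+\sup_{\substack{(x,t),(x,s)\in Q_{1/2}\\ t\ne s}}
\frac{|u(x,t)-u(x,s)|}{|t-s|^{\frac{1+\alpha}2}}
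\le C\|u\|_{L^\infty(Q_1)}.
\]
\end{thm}

We write $Q_r=B_r\times(-r^2,0]\subset\R^n\times\R$ and
$Q_r(x,t)=(x,t)+Q_r$. H\"older norms refer to the distance
$|x-y|+|t-s|^{1/2}$.

The proof in \cite{JS} differentiates a regularized equation and rests on a
dichotomy in measure for the gradient. It uses the Krylov--Safonov theory
\cite{KS}, $W^{2,\delta}$ estimates, and the small perturbation theorem of
Savin and Wang \cite{Savin,Wang}. Removing the regularization then requires
classical solvability, boundary estimates, stability and uniqueness. The
recent proof in \cite{G} changes several of these steps, but retains the
regularization, the dichotomy in measure and the Krylov--Safonov theory. None
of these tools is needed below. The only result we quote is the maximum
principle for semicontinuous functions \cite{CIL}.

We keep the outline of \cite{JS}: at each scale, either the Lipschitz constant
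drops or the solution is nearly affine. However, we decide between the two
cases by looking at segments instead of sets of positive measure. Suppose that
$u$ is $1$-Lipschitz in $x$, and let
\[
W(x,r,t)=\tfrac12\max_{|e|=1}\big(u(x+re,t)-u(x-re,t)\big).
\]
Then $r-W$ is a nonnegative supersolution of a parabolic equation in the half
space $\{r>0\}$, and it vanishes at $r=0$. If it has a positive lower bound
near $r=1$, the barrier of Hopf's lemma gives $r-W\ge\delta r$ at a later time.
This says that the Lipschitz constant has dropped to $1-\delta$. Otherwise $u$
has slope almost $1$ along a long segment. Near the midpoint it is then trapped
between two almost tangent cones, so it is almost affine. In that case we
subtract the affine function and continue the same iteration. No separate
theory is needed where the gradient is nonzero.

This use of Hopf's lemma in place of the weak Harnack inequality
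(Lemma \ref{lem:hopf} and Proposition \ref{prop:alt}) is, as far as we know,
new. The other ingredients have known sources. Doubling the variables to prove
regularity is the method of Ishii and Lions \cite{IL}. The function $W$ is a
localized modulus of continuity, and the subsolution property of the global
modulus is due to Andrews--Clutterbuck \cite{AC} and Li \cite{Li}. A related
reduction to $n+1$ variables is the cylinder walk of
Luiro--Parviainen--Saksman \cite{LPS}. The computation in the appendix is the
analytic form of coupling by reflection \cite{LR,PP}. Ishii--Lions estimates
for $u$ and for $u-q\cdot x$ appear in \cite{IS,IJS,AP}, and
Giovagnoli--Jesus--Silvestre \cite{GJS} use them to pass from flatness to a
gradient bound, as we do in Lemma \ref{lem:flat}. The two cones come from the
work of Crandall and Evans \cite{CE} on infinity harmonic functions. Finally,
Lemma \ref{lem:time} is a variant of \cite[Lemma 4.3]{JS}. We prove all of
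these in the form in which we need them.

Section \ref{sec:pre} fixes the notation and states the quoted result.
Section \ref{sec:lip} contains the inequality for $W$, whose verification is
in Appendix \ref{app}, and the Lipschitz estimate. The dichotomy is proved and
iterated in Section \ref{sec:holder}, and Theorem \ref{thm:main} is deduced in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

A constant is called universal if it depends only on $n$ and $p$, and $C$
denotes such constants. The symbols $\nabla$ and $\nabla^2$ act on $x$ only. Put
\[
\cA(P)=\{A(P)\}\quad\text{for }P\ne0,\qquad
\cA(0)=\{I+(p-2)\nu\otimes\nu:|\nu|\le1\}.
\]
The eigenvalues of all these matrices lie between $\lambda=\min(1,p-1)$ and
$\Lambda=\max(1,p-1)$. We use the same notion of solution as \cite{BG,JS}.

\begin{defn}\label{def:visc}
A continuous function $u$ is a viscosity solution of \eqref{eq:main} if, for
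every $\varphi\in C^2$, at each local maximum (resp.\ minimum) of $u-\varphi$
there is $A\in\cA(\nabla\varphi)$ with $\varphi_t\le\tr(A\nabla^2\varphi)$
(resp.\ $\varphi_t\ge\tr(A\nabla^2\varphi)$).
\end{defn}

For such solutions, the parabolic maximum principle for semicontinuous
functions takes the following form.

\begin{thm}[{\cite[Theorem 8.3]{CIL}}]\label{thm:sums}
Let $u$ be a viscosity solution of \eqref{eq:main} in an open set. Suppose that
$u(y_1,t)-u(y_2,t)-\Psi(y_1,y_2,t)$ has a local maximum at a point near which
$\Psi$ is smooth. Then, at that point, for every $\eps>0$ there are symmetric
matrices $X_1,X_2$ and matrices $A_1\in\cA(\nabla_{y_1}\Psi)$,
$A_2\in\cA(-\nabla_{y_2}\Psi)$ such that
\begin{equation}\label{eq:sums}
\Psi_t\le\tr(A_1X_1)-\tr(A_2X_2),\qquad
\begin{pmatrix}X_1&0\\0&-X_2\end{pmatrix}\le D^2_{(y_1,y_2)}\Psi+\eps I.
\end{equation}
\end{thm}

Indeed, the cited theorem provides $(b_1,\nabla_{y_1}\Psi,X_1)$ in the closed
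superjet of $u$ at $(y_1,t)$ and $(b_2,-\nabla_{y_2}\Psi,X_2)$ in the closed
subjet at $(y_2,t)$, with $b_1-b_2=\Psi_t$ and the stated matrix inequality.
Its boundedness hypothesis on time derivatives holds because $\cA$ is bounded.
The viscosity inequalities pass to closed jets because $\cA$ also has a closed
graph.

For a cylinder $Q$ and $q\in\R^n$, let $\cS_q(Q)$ be the set of functions $v$
such that $v+q\cdot x$ is a viscosity solution of \eqref{eq:main} in $Q$. These
classes are preserved by translations and by adding constants. If $v\in\cS_q$,
$e\in\R^n$ and $M,h>0$, then
\begin{equation}\label{eq:scale}
v-e\cdot x\in\cS_{q+e},\qquad \frac{v(hx,h^2t)}{Mh}\in\cS_{q/M}
\end{equation}
in the corresponding cylinders. We denote the spatial Lipschitz constant by
\[
[v]_Q=\sup\left\{\frac{|v(x,t)-v(y,t)|}{|x-y|}:(x,t),(y,t)\in Q,\ x\ne y\right\}.
\]

\section{Lipschitz estimates in space}\label{sec:lip}

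To $v\in\cS_q(Q_R)$ we associate the continuous function
\[
W(x,r,t)=\tfrac12\max_{|e|=1}\big(v(x+re,t)-v(x-re,t)\big),
\]
defined for $r\ge0$, $|x|+r<R$ and $-R^2<t\le0$. It vanishes at $r=0$, and it
satisfies $W\le\sup|v|$ and $W\le r[v]_{Q_R}$. Conversely, if $W(x,r,t)\le Mr$
for all $(x,t)$ in a smaller cylinder $Q$ and all $r$ below a fixed positive
number, then $[v]_Q\le M$, as one sees by subdividing segments.

For a smooth function $\phi(x,r,t)$, let $D^2\phi$ be its Hessian in the $n+1$
variables $(x,r)$. Define the extremal operator
\[
\cM(D^2\phi)=\max\big\{\tr(E\,D^2\phi):E=E^T\ge\tfrac\lambda2I,\
\tr E\le n\Lambda\big\}.
\]
Note that
\begin{equation}\label{eq:concave}
\cM(D^2\phi)\le\tfrac\lambda2\phi_{rr}+C\big(|\nabla^2\phi|+|\nabla\phi_r|\big)
\qquad\text{whenever }\phi_{rr}\le0.
\end{equation}
The next lemma says that $W$ is a subsolution. It comes from one application of
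Theorem \ref{thm:sums}, carried out in Appendix \ref{app}.

\begin{lem}\label{lem:sub}
Let $v\in\cS_q(Q_R)$ and let $\phi$ be smooth. Suppose that $W-\phi$ has a local
maximum at a point where $r>0$, $t<0$ and $0<\phi_r\ne|q|$. Then, at that point,
\[
\cL_q\phi:=\phi_t-\cM(D^2\phi)
-C_0\,\frac{\phi_r}{(\phi_r-|q|)^2}\,\frac{|\nabla\phi|^2}{r}\le0,
\]
where $C_0>0$ is universal.
\end{lem}

\begin{cor}\label{cor:comp}
Let $v\in\cS_q(Q_R)$, and let $\Omega\subset\{r>0,\ t<0\}$ be an open set whose
closure lies in the domain of $W$. Let $\phi\in C^\infty(\Omega)$ be bounded
below, and assume that
\begin{itemize}
\item[(i)] $\limsup(W-\phi)\le0$ at every point of $\partial\Omega\cap\{t<0\}$;
\item[(ii)] $0<\phi_r\ne|q|$ and $\cL_q\phi>0$ at every point of $\Omega$ where
$\phi<W$.
\end{itemize}
Then $W\le\phi$ in $\Omega$.
\end{cor}

\begin{proof}
Otherwise $W-\phi-\eps/|t|$ has a positive supremum for some $\eps>0$. By (i),
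the supremum is attained in $\Omega$. At a maximum point $\phi<W$, so
$\cL_q(\phi+\eps/|t|)=\cL_q\phi+\eps/t^2>0$. This contradicts
Lemma \ref{lem:sub}.
\end{proof}

Our first barrier gives the Lipschitz bound.

\begin{thm}\label{thm:lip}
If $u$ is a bounded viscosity solution of \eqref{eq:main} in $Q_1$, then
$[u]_{Q_{3/4}}\le C\|u\|_{L^\infty(Q_1)}$.
\end{thm}

\begin{proof}
We have $Q_{1/4}(x_0,t_0)\subset Q_1$ for every $(x_0,t_0)\in Q_{3/4}$. After
translating and scaling, it therefore suffices to find a universal
$\kappa\in(0,1/2]$ such that every $v\in\cS_0(Q_2)$ with $|v|\le1$ satisfies
$W(0,r,0)\le2r/\kappa$ for $r<\kappa$. Set
\[
d=\kappa(1-|x|^2+t),\qquad \Omega=\{0<r<d,\ t<0\},\qquad
\phi=2\log\Big(1+\frac rd\Big).
\]
Condition (i) holds because $\phi\ge0$, $W=0$ at $r=0$, and
$\phi=2\log2>1\ge W$ at $r=d>0$. In $\Omega$ we have $r<d\le1$, and the
derivatives of $d$ are bounded by $C\kappa$. Hence
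\[
\phi_r\ge\frac1d,\qquad \phi_{rr}\le-\frac1{2d^2},\qquad
|\nabla\phi|\le\frac{C\kappa r}{d^2},\qquad
|\phi_t|+|\nabla\phi_r|+|\nabla^2\phi|\le\frac{C\kappa}{d^2}.
\]
In particular $|\nabla\phi|^2/(r\phi_r)\le C\kappa^2/d^2$. By
\eqref{eq:concave}, $\cL_0\phi\ge(\lambda/4-C\kappa)d^{-2}$, which is positive
for small $\kappa$. Corollary \ref{cor:comp} gives $W\le\phi$ in $\Omega$. We
conclude by taking $x=0$ and $t\to0$.
\end{proof}

\section{H\"older estimates for the gradient}\label{sec:holder}

We now consider $v\in\cS_q$ with Lipschitz constant at most $1$, where
\begin{equation}\label{eq:q}
q=0\quad\text{or}\quad|q|\ge2.
\end{equation}
This condition keeps slopes of length about $1$ away from the singular slope
$-q$, and it will be preserved by the iteration. There are two cases.
\begin{itemize}
\item If no long segment centered near the origin has slope almost $1$, then
the Lipschitz constant of $v$ is smaller in a smaller cylinder.
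\item If there is such a segment, with direction $e$, then $v-e\cdot x$ has
Lipschitz constant at most $1/2$ in a smaller cylinder.
\end{itemize}

\subsection{Improvement of the Lipschitz constant}

The first case is Hopf's lemma for $r-W$. We use the classical barrier on an
expanding ball, which reaches $\{r=0\}$ at time $0$.

\begin{lem}\label{lem:hopf}
For each $\rho\in(0,1/2]$ there is $\delta\in(0,1/2]$, depending only on $n$,
$p$ and $\rho$, with the following property. Let $v\in\cS_q(Q_3)$, with $q$ as
in \eqref{eq:q} and $[v]_{Q_3}\le1$. If
\begin{equation}\label{eq:gap}
W(x,r,-\rho^2)\le r-\rho^2\qquad\text{whenever }|x|^2+(r-1)^2\le\rho^2,
\end{equation}
then $W(0,r,0)\le(1-\delta)r$ for $0<r\le1$.
\end{lem}

\begin{proof}
Write $Z=(x,r-1)\in\R^{n+1}$ and $N=\rho^{-2}-1$, and set
\[
G=1+Nt-|Z|^2,\qquad \Omega=\{G>0,\ -\rho^2<t<0\}.
\]
The time slices of $\Omega$ are balls whose radii grow from $\rho$ to $1$. In
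particular $|Z|<1$ in $\Omega$, which gives $|x|+r\le1+\sqrt2<3$ and
\begin{equation}\label{eq:tangent}
|x|^2<2r.
\end{equation}
For constants $k,K\ge1$, let
\[
\psi=e^{-Kt}(e^{kG}-1),\qquad \phi=r-\delta\psi.
\]
Since $D^2\psi=e^{kG-Kt}(4k^2Z\otimes Z-2kI)$, we have
\[
\phi_t-\cM(D^2\phi)\ge\delta e^{kG-Kt}
\Big[2\lambda k^2|Z|^2+K(1-e^{-kG})-(2n\Lambda+N)k\Big].
\]
In $\Omega$ we have $|Z|^2+G\ge\rho^2$. Choose $k$ so that the bracket is at
least $1$ where $|Z|^2\ge\rho^2/2$, and then $K$ so that it is at least $1$
where $G\ge\rho^2/2$. As $kG-Kt\ge0$, we get $\phi_t-\cM(D^2\phi)\ge\delta$ in
$\Omega$.

Next, $\nabla\psi=-2ke^{kG-Kt}x$. By \eqref{eq:tangent}, there is
$C_1=C_1(n,p,\rho)\ge1$ such that
\[
\psi+|\psi_r|+\frac{|\nabla\psi|^2}{r}\le C_1\quad\text{in }\Omega.
\]
Take $\delta\le\rho^2/C_1$. Then $\frac12\le\phi_r\le\frac32$, so
$\big|\phi_r-|q|\big|\ge\frac12$ by \eqref{eq:q}. Thus
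\[
\cL_q\phi\ge\delta-6C_0C_1\delta^2>0
\]
after decreasing $\delta$ if necessary.

Where $G=0$ we have $\phi=r\ge W$. On the bottom of $\Omega$ we have
$\phi\ge r-\rho^2\ge W$ by \eqref{eq:gap}. Hence $W\le\phi$ in $\Omega$ by
Corollary \ref{cor:comp}. For $0<r\le1$ the point $(0,r,0)$ lies in
$\overline\Omega$, and there $\psi\ge G=2r-r^2\ge r$. This proves the lemma.
\end{proof}

\subsection{Using a steep segment}

If \eqref{eq:gap} fails, we will see that $v$ is nearly affine at one time. The
next lemma carries this information forward in time, and the one after it turns
it into a Lipschitz bound.

\begin{lem}\label{lem:time}
Let $q\in\R^n$ and $v\in\cS_q(Q_2)$ with $[v]_{Q_2}\le2$. Let $-1\le t_0<0$ and
$a\ge0$. If $|v(x,t_0)|\le a+3|x|^2$ in $\overline B_1$, then
\[
|v(x,t)|\le a+3|x|^2+6n\Lambda(t-t_0)\quad\text{in }\overline B_1\times[t_0,0].
\]
\end{lem}

\begin{proof}
Call the right side $\varphi$. If $v>\varphi$ somewhere, then for some $\eps>0$
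the function $v-\varphi-\eps/|t|$ has a positive maximum over
$\overline B_1\times[t_0,0)$. At a maximum point $t>t_0$. Also $|x|<1$, since
$v(x,t)-3|x|^2<v(0,t)$ when $|x|=1$. Definition \ref{def:visc} now gives
$6n\Lambda+\eps/t^2\le6\tr A\le6n\Lambda$, a contradiction. The bound
$v\ge-\varphi$ is symmetric.
\end{proof}

\begin{lem}\label{lem:flat}
There is a universal $\eta\in(0,1/8]$ with the following property. If
$v\in\cS_q(Q_3)$ with $|q|\ge1$, $[v]_{Q_3}\le2$ and $|v|\le\eta$, then
$[v]_{Q_1}\le1/2$.
\end{lem}

\begin{proof}
We have $Q_2(x_0,t_0)\subset Q_3$ for every $(x_0,t_0)\in Q_1$. By translation,
it suffices to prove $W(0,r,0)\le r/2$ for $r\le1/2$, using the hypotheses only
in $Q_2$. Set
\[
\Omega=B_1\times(0,\tfrac12)\times(-1,0),\qquad
\phi=\frac r2-\frac{r^2}4+\eta(|x|^2-t).
\]
At $r=0$ we have $\phi\ge0=W$. On the rest of $\partial\Omega\cap\{t<0\}$ we
have $\phi\ge\eta\ge W$. In $\Omega$ we have $\frac14\le\phi_r\le\frac12$, so
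$|q|-\phi_r\ge\frac12$. At points where $\phi<W$, the bound $W\le2r$ gives
\[
|\nabla\phi|^2=4\eta^2|x|^2\le4\eta\phi\le8\eta r.
\]
At those points $\cL_q\phi\ge\lambda/4-C\eta$ by \eqref{eq:concave}, and this is
positive for small $\eta$. Corollary \ref{cor:comp} gives $W\le\phi$ in
$\Omega$, and we take $x=0$ and $t\to0$.
\end{proof}

We can now prove the dichotomy.

\begin{prop}\label{prop:alt}
There are universal $\tau,\delta\in(0,1/2]$ with the following property. If
$v\in\cS_q(Q_4)$, with $q$ as in \eqref{eq:q} and $[v]_{Q_4}\le1$, then
\[
[v]_{Q_\tau}\le1-\delta\qquad\text{or}\qquad
[v-e\cdot x]_{Q_\tau}\le\tfrac12\quad\text{for some unit vector }e.
\]
\end{prop}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:flat}, put $\rho=\eta/(120n\Lambda)$ and
$\tau=\rho/3$, and take $\delta$ from Lemma \ref{lem:hopf}. If the translate
$v(x_1+\cdot,t_1+\cdot)$ satisfies \eqref{eq:gap} for every
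$(x_1,t_1)\in Q_\tau$, then Lemma \ref{lem:hopf} gives
$[v]_{Q_\tau}\le1-\delta$.

Otherwise there are $|x_0|\le2\rho$, $t_0\in[-2\rho^2,-\rho^2]$,
$r\in[\frac12,\frac32]$ and a unit vector $e$ such that
\[
v(x_0+re,t_0)-v(x_0-re,t_0)>2(r-\rho^2).
\]
Let $c$ be the average of these two values of $v$. For $|y|\le1$, the Lipschitz
bound from the two endpoints gives
\[
r-\rho^2-|y-re|\le v(x_0+y,t_0)-c\le-r+\rho^2+|y+re|.
\]
Moreover,
\[
|y\pm re|\le\frac{r^2+|y\pm re|^2}{2r}\le r\pm e\cdot y+|y|^2.
\]
Therefore $w=v-c-e\cdot(x-x_0)$ satisfies
\[
|w(x_0+y,t_0)|\le\rho^2+|y|^2\quad\text{for }|y|\le1.
\]
Also $w\in\cS_{q+e}(Q_4)$ and $[w]_{Q_4}\le2$. In $Q_\rho$ we have
$|x-x_0|\le3\rho\le1$ and $0\le t-t_0\le2\rho^2$. So Lemma \ref{lem:time},
centered at $x_0$, yields
\[
|w|\le(28+12n\Lambda)\rho^2\le40n\Lambda\rho^2=\eta\tau
\quad\text{in }Q_\rho=Q_{3\tau}.
\]
Since $|q+e|\ge1$ by \eqref{eq:q}, Lemma \ref{lem:flat} applies to
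$w(\tau x,\tau^2t)/\tau$. It gives $[w]_{Q_\tau}\le1/2$.
\end{proof}

\subsection{Iteration}

\begin{thm}\label{thm:iter}
There is a universal $\alpha\in(0,1)$ with the following property. If $u$ is a
viscosity solution of \eqref{eq:main} in $Q_4$ with $[u]_{Q_4}\le1$, then there
is $q\in\R^n$ such that
\[
[u-q\cdot x]_{Q_r}\le Cr^\alpha\quad\text{for }0<r\le4.
\]
\end{thm}

\begin{proof}
Let $\tau,\delta$ be as in Proposition \ref{prop:alt}. Put $\theta=\tau/4$, and
define $\alpha\in(0,1)$ by $\theta^\alpha=1-\delta$. Starting from $q_0=0$ and
$M_0=1$, we construct $q_j\in\R^n$ and $M_j>0$ such that
\begin{equation}\label{eq:ind}
[u-q_j\cdot x]_{Q_{4\theta^j}}\le M_j,\qquad
\text{and either }q_j=0\text{ or }|q_j|\ge2M_j.
\end{equation}
Given \eqref{eq:ind}, by \eqref{eq:scale} we may apply
Proposition \ref{prop:alt} to
\[
v(x,t)=\frac{u(\theta^jx,\theta^{2j}t)-\theta^jq_j\cdot x}{M_j\theta^j}
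\in\cS_{q_j/M_j}(Q_4).
\]
According to which alternative holds, set
\[
(q_{j+1},M_{j+1})=\big(q_j,(1-\delta)M_j\big)\qquad\text{or}\qquad
(q_{j+1},M_{j+1})=\big(q_j+M_je,\tfrac12M_j\big).
\]
In the second case $|q_{j+1}|\ge M_j=2M_{j+1}$. So in both cases \eqref{eq:ind}
holds for $j+1$.

By construction, $|q_{j+1}-q_j|\le M_j\le(1-\delta)^j=\theta^{j\alpha}$. Hence
$q_j$ converges to some $q$, with $|q-q_j|\le\theta^{j\alpha}/\delta$. It
follows that $[u-q\cdot x]_{Q_{4\theta^j}}\le(1+1/\delta)\theta^{j\alpha}$. To
finish, choose $j$ with $4\theta^{j+1}<r\le4\theta^j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\|u\|_{L^\infty(Q_1)}=1$. Fix $(x_0,t_0)\in Q_{1/2}$. Since
$Q_{1/4}(x_0,t_0)\subset Q_{3/4}$, Theorem \ref{thm:lip} and a rescaling of
Theorem \ref{thm:iter} give $q\in\R^n$ and a universal $C_2$ such that
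\begin{equation}\label{eq:decay}
[u-q\cdot x]_{Q_r(x_0,t_0)}\le C_2r^\alpha\quad\text{for }0<r\le1/4.
\end{equation}
In particular $u(\cdot,t_0)$ is differentiable at $x_0$, with gradient $q$. Thus
$\nabla u$ exists throughout $Q_{1/2}$, and $|\nabla u|\le C$ there by
Theorem \ref{thm:lip}.

Let $(y,s)\in Q_{1/2}$ be another point with $s\le t_0$, and put
$h=|y-x_0|+(t_0-s)^{1/2}$. If $h\le1/8$, then $(y,s)\in Q_{2h}(x_0,t_0)$ and
\eqref{eq:decay} gives
\[
|\nabla u(y,s)-\nabla u(x_0,t_0)|\le C_2(2h)^\alpha.
\]
If $h>1/8$, we use $|\nabla u|\le C$ instead. This proves the gradient estimate.

For the estimate in time, take $y=x_0$ and suppose first that
$h=(t_0-s)^{1/2}\le1/8$. The function
\[
v(x,t)=\frac{u(x_0+hx,t_0+h^2t)-u(x_0,s)-hq\cdot x}{C_2h^{1+\alpha}}
\]
belongs to $\cS_{q/(C_2h^\alpha)}(Q_2)$ and satisfies $[v]_{Q_2}\le2$ and
$v(0,-1)=0$. Lemma \ref{lem:time}, with initial time $-1$ and $a=2$, gives
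$|v(0,0)|\le2+6n\Lambda$. That is,
\[
|u(x_0,t_0)-u(x_0,s)|\le C(t_0-s)^{\frac{1+\alpha}2}.
\]
If $h>1/8$, divide $[s,t_0]$ into $16$ equal intervals and add the resulting
estimates.
\end{proof}

\appendix
\section{The two-point computation}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sub}]
Let $(x,r,t)$ be the maximum point, and let $e$ be a unit vector attaining the
maximum in the definition of $W(x,r,t)$. Put $u=v+q\cdot x$ and
\[
\Psi(y_1,y_2,s)=2\phi\Big(\frac{y_1+y_2}2,\frac{|y_1-y_2|}2,s\Big)
+q\cdot(y_1-y_2).
\]
Then $u(y_1,s)-u(y_2,s)-\Psi$ has a local maximum at $(x+re,x-re,t)$, and $\Psi$
is smooth nearby because $r>0$. At this point,
\[
\nabla_{y_1}\Psi=P+\nabla\phi,\qquad-\nabla_{y_2}\Psi=P-\nabla\phi,
\qquad\text{where }P=q+\phi_re.
\]
Note that $|P|\ge\big|\phi_r-|q|\big|>0$.

Fix $\eps>0$ and take $X_i,A_i$ from Theorem \ref{thm:sums}. Let $\Pi$ be the
orthogonal projection onto $e^\perp$. Testing the matrix inequality in
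\eqref{eq:sums} on $(a,b)\in\R^n\times\R^n$ gives
\begin{equation}\label{eq:pair}
X_1a\cdot a-X_2b\cdot b\le2D^2\phi\,\xi\cdot\xi
+\frac{\phi_r}{2r}|\Pi(a-b)|^2+\eps(|a|^2+|b|^2),
\end{equation}
where $\xi=\frac12\big(a+b,\ e\cdot(a-b)\big)\in\R^{n+1}$.

Let $\sigma_i=(A_i-\lambda I)^{1/2}$, let $T=I-2e\otimes e$, and let
$e_1=e,e_2,\dots,e_n$ be an orthonormal basis. We sum \eqref{eq:pair} over the
$3n$ pairs
\[
(a,b)=(\sigma_1e_j,\sigma_2e_j),\qquad\sqrt{\lambda/2}\,(e_j,e_j),\qquad
\sqrt{\lambda/2}\,(e_j,Te_j),\qquad j=1,\dots,n.
\]
For these pairs $\sum a\otimes a=A_1$ and $\sum b\otimes b=A_2$. The vectors
$\xi$ include $\sqrt{\lambda/2}\,(e_j,0)$ for every $j$, and also
$\sqrt{\lambda/2}\,(0,1)$. Hence $E=\sum\xi\otimes\xi\ge\frac\lambda2I$. Since
$|\xi|^2\le\frac12(|a|^2+|b|^2)$, we also have $\tr E\le n\Lambda$. Finally,
$\Pi(a-b)=0$ for the second and third families. As $\Psi_t=2\phi_t$, the first
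inequality in \eqref{eq:sums} yields
\begin{equation}\label{eq:summed}
\phi_t\le\cM(D^2\phi)+\frac{\phi_r}{4r}\|\sigma_1-\sigma_2\|^2+n\Lambda\eps,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm.

It remains to check that
\begin{equation}\label{eq:sigma}
\|\sigma_1-\sigma_2\|\le C\,\frac{|\nabla\phi|}{|P|}.
\end{equation}
If $|\nabla\phi|\ge|P|/2$, this holds because the $\sigma_i$ are bounded. This
case includes the possibility that one of the gradients $P\pm\nabla\phi$
vanishes. Otherwise both gradients lie in the ball $B_{|P|/2}(P)$. On that ball
the map
\[
z\mapsto(A(z)-\lambda I)^{1/2}=\sqrt{1-\lambda}\,I
+\big(\sqrt{p-1-\lambda}-\sqrt{1-\lambda}\big)\frac{z\otimes z}{|z|^2}
\]
has Lipschitz constant at most $C/|P|$, which proves \eqref{eq:sigma}. The lemma
follows by inserting \eqref{eq:sigma} into \eqref{eq:summed}, using
$|P|\ge\big|\phi_r-|q|\big|$, and letting $\eps\to0$.
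\end{proof}

\end{document}
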